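\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ot}{\otimes}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde A}
\newcommand{\hA}{\widehat A}
\newcommand{\hC}{\widehat C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sS}{\mathsf S}
\newcommand{\sT}{\mathsf T}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\co}{{\mathsf{co}}}
\newcommand{\ctr}{{\mathsf{ctr}}}
\newcommand{\sico}{{\mathsf{sico}}}
\newcommand{\sictr}{{\mathsf{sictr}}}
\newcommand{\red}{{R\text{-}\mathsf{red}}}
\newcommand{\rop}{{\mathrm{op}}}
\newcommand{\modl}{\text{--}\mathsf{mod}}
\newcommand{\modr}{\mathsf{mod}\text{--}}
\newcommand{\comodl}{\text{--}\mathsf{comod}}
\newcommand{\comodr}{\mathsf{comod}\text{--}}
\newcommand{\contra}{\text{--}\mathsf{contra}}
\newcommand{\contrar}{\mathsf{contra}\text{--}}
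\newcommand{\twl}{\text{--}\mathsf{tw}}
\newcommand{\twr}{\mathsf{tw}\text{--}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cob}{Cob}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Relative Koszul duality without flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Positselski's relative nonhomogeneous Koszul duality to filtered rings that need not be flat, on either side, over the base ring. The derived category of modules is shown to be equivalent to the reduced coderived category of comodules as soon as the base ring has a linear flat resolution over the associated graded ring. For the semicoderived category, flatness is weakened to purity. We also give necessary and sufficient conditions for an arbitrary twisting cochain to induce such equivalences, and construct the comodule-contramodule correspondence for quasi-differential corings with no finite generation or conilpotency assumptions.
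\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\setcounter{subsection}{-1}
\subsection{{}}
Let $\tA$ be a ring with an exhaustive multiplicative filtration $R=F_0\tA\subset F_1\tA\subset\dotsb$, and let $A=\bigoplus_nA_n$ be the associated graded ring. Suppose that $A$ is Koszul and the left $R$-modules $A_n$ are finitely generated and projective. Positselski~\cite{Prel} attaches to $\tA$ a curved DG-ring, or equivalently a quasi-differential coring~$\hC$. His main theorems \cite[Sections~6.6--6.7 and~7.5--7.6]{Prel} describe the derived categories of $\tA$-modules as reduced coderived and contraderived categories,
\begin{equation}\label{reduced}
\sD(\modr\tA)\simeq\sD^\co_\red(\comodr\hC),\qquad
\sD(\tA\modl)\simeq\sD^\ctr_\red(\hC\contra),
\end{equation}
and the semiderived categories as the unreduced ones,
\begin{equation}\label{unreduced}
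\sD^\sico_R(\modr\tA)\simeq\sD^\co(\comodr\hC),\qquad
\sD^\sictr_R(\tA\modl)\simeq\sD^\ctr(\hC\contra).
\end{equation}

Finite generation is known to be inessential. The theory of~\cite[Chapter~11]{Psemi} asks for the $A_n$ to be flat on the comodule side and projective on the contramodule side. Later work, such as~\cite{Pdom} on Lie algebroids over schemes and~\cite{BCG} on algebras from representation theory, also stays within the flat setting. Our aim is to leave it.

\subsection{{}}
We take Koszulity to mean that $R$ has a \emph{linear resolution}
\begin{equation}\label{linear}
\dotsb\rarrow A\ot_RC_2\rarrow A\ot_RC_1\rarrow A\rarrow R\rarrow0,
\end{equation}
with $C_n$ placed in the internal degree~$n$ (cf.~\cite{BGS,Woo}). Consider the following two conditions:
\begin{itemize}
\item[(F)] the left $R$-modules $C_n$ are flat;
\item[(P)] the resolution~\eqref{linear} is pure exact, and the inclusions $F_{n-1}\tA\subset F_n\tA$ are pure, in the category of right $R$-modules.
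\end{itemize}
Left flat Koszul rings satisfy~(F), and right flat Koszul rings satisfy~(P). Neither condition forces $\tA$ to be flat on any side. For example, (F) holds for $\mathbb Z[x]/(px^2)$ over~$\mathbb Z$, and (P) holds for the enveloping algebra of every Lie algebra over a commutative $\mathbb Q$-algebra.

Under either condition we construct the dual quasi-differential coring $\hC$ (Theorem~\ref{dual-coring}). Our main result is Theorem~\ref{main}. It says that the first equivalence in~\eqref{reduced} holds under~(F), and the second one holds whenever the $C_n$ are projective. No flatness of the $A_n$ is required. These conditions on $C=\bigoplus_nC_n$ are exactly the ones under which its comodules and contramodules form abelian categories with exact forgetful functors~\cite[Section~5.2]{Prel}.

\subsection{{}}
When $C$ is not flat, we work with the comodules of the coinduced type, or equivalently with the contramodules of the induced type. We call them \emph{twisted modules}. In the flat case they recover the categories used in~\cite{Prel} (Theorem~\ref{comparison}).

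In these terms, Theorem~\ref{main} describes the derived categories of both left and right $\tA$-modules under either of the one-sided conditions (F) and~(P), over an arbitrary ring~$R$. It describes the semicoderived category under~(P), and the semicontraderived category under the split version of~(P). The equivalences \eqref{reduced} and~\eqref{unreduced} of~\cite{Prel} are particular cases.

\subsection{{}}
The proof rests on a criterion in which Koszulity plays no role. A twisting cochain from $\hC$ to a DG-ring $E$ induces an equivalence of derived categories if and only if the map from the cobar construction of $\hC$ to $E$ is a quasi-isomorphism. For the semicoderived category the necessary and sufficient condition is strictly stronger (Theorem~\ref{criterion} and Section~\ref{counterexample}).

The same method yields the comodule-contramodule correspondence for every left projective and right flat quasi-differential coring over a ring of finite left global dimension (Theorem~\ref{co-contra}). The problem of constructing such a correspondence was posed at the end of~\cite[Chapter~11]{Psemi}. It was solved in~\cite[Section~8.5]{Prel} for corings dual to nonnegatively graded CDG-rings, with components finitely generated and projective on both sides.

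\subsection{{}}
Several ideas are borrowed. Over a field, duality for acyclic twisting cochains is due to Lef\`evre-Hasegawa and Keller~\cite{Lef} and Positselski~\cite[Section~6]{Pkoszul}, who also treats cobar constructions of nonconilpotent coalgebras. The link between the central element of the Rees ring and an acyclic derivation comes from~\cite[Section~4]{Prel}. Our definition of a twisted module is an instance of the construction $\natural$ of~\cite{Pedg}. Nonflat algebras have been studied by means of the full bar construction in~\cite{Nic,AAL}, and of $A_\infty$-resolutions in~\cite{BCLP}. Theorems~\ref{cobar} and~\ref{bar} are analogues of the results on $A_\infty$-modules in~\cite{Nic,AAL}.

We do not treat semialgebras or nonaffine schemes, and we do not claim~\eqref{unreduced} under~(F) alone when $R$ has infinite global dimension.

\subsection{{}}
Sections~\ref{cobar-secn} and~\ref{dual-secn} contain the ring-theoretic constructions and the Poincar\'e--Birkhoff--Witt theorem. Twisted modules are studied in Section~\ref{twisted-secn} and compared with comodules and contramodules in Section~\ref{comod-secn}. The duality theorems are proved in Section~\ref{duality-secn}, and the co-contra correspondence in Section~\ref{co-contra-secn}. Section~\ref{examples-secn} collects examples.

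\section{The Cobar Construction}\label{cobar-secn}

\subsection{Quasi-differential corings}
Throughout, $R$ is an associative ring, $\ot$ means $\ot_R$, and bimodules are $R$-$R$-bimodules. Gradings are cohomological unless called internal. The Koszul sign rule applies, and $[\ ,\ ]$ is the graded commutator. A \emph{DG-ring over $R$} is a DG-ring $E$ with a ring homomorphism $R\rarrow E^0$ whose image consists of cocycles.

A \emph{weak quasi-differential coring} is a graded coring $(\hC,\Delta,\eps)$ over $R$ with a bimodule endomorphism $\d$ of degree~$-1$ such that
$$
\d^2=0,\qquad \eps\d=0,\qquad \Delta\d=(\d\ot1+1\ot\d)\Delta.
$$
It is \emph{quasi-differential}~\cite{Psemi} if $\ker\d=\im\d$. We denote by $\pi\colon\hC\rarrow C=\hC/\d\hC$ the projection onto the quotient coring.

A \emph{coaugmentation} is an element $g\in\hC^0$ commuting with $R$ such that $\Delta g=g\ot g$ and $\eps(g)=1$. Then $C=Rg\oplus C_+$, where $C_+=\ker\eps$. We call $\hC$ \emph{conilpotent} if every element of $C$ is annihilated by the iterated comultiplication $C\rarrow C^{\ot n}\rarrow C_+^{\ot n}$ for all large~$n$. This is automatic when $C_+$ lives in negative degrees.

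For bimodule maps $u,v\colon\hC\rarrow E$, let $u*v$ be the composition of $(u\ot v)\Delta$ with the multiplication of~$E$. A \emph{twisting cochain} on a coaugmented $\hC$ is a bimodule map $\tau\colon\hC\rarrow E$ of degree~$1$ such that
$$
d\tau+\tau*\tau=0,\qquad \tau\d=\eps,\qquad \tau(g)=0.
$$
These definitions are left-right symmetric: in passing to the opposite rings and corings, one changes the signs of both $\d$ and~$\tau$.

\subsection{The universal twisting cochain}
Let $\hC$ be a coaugmented weak quasi-differential coring. Its \emph{cobar construction} $\Omega$ is the graded ring over $R$ generated by the values of a bimodule map $\omega\colon\hC\rarrow\Omega$ of degree~$1$, with the relations $\omega\d=\eps$ and $\omega(g)=0$.

One has $(\omega*\omega)\d=-\omega+\omega=0$ and $(\omega*\omega)(g)=0$. Hence the rule $d\omega=-\omega*\omega$ defines an odd derivation of $\Omega$ vanishing on~$R$, and $d^2=0$ by associativity of~$*$. Twisting cochains $\hC\rarrow E$ correspond to morphisms $\Omega\rarrow E$ of DG-rings over~$R$.

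The next lemma adapts the usual resolution over a tensor ring; see~\cite{CQ}.

\begin{lem}\label{two-term}
For any graded left $\Omega$-module $M$ there is an exact sequence of\/ $\Omega$-modules, split over $R$,
$$
0\rarrow\Omega\ot C_+\ot M\overset\theta\rarrow\Omega\ot M\rarrow M\rarrow0.
$$
Here $\theta$ has degree~$1$, and $\theta(1\ot\pi c\ot x)=1\ot\omega(c)x-\omega(c)\ot x$ for $c\in\ker\eps$.
\end{lem}

\begin{proof}
Let $I$ be the kernel of the multiplication $\Omega\ot\Omega\rarrow\Omega$. The map $w\mapsto1\ot w-w\ot1$ into $I$ is the universal derivation of $\Omega$ vanishing on~$R$. By the presentation of $\Omega$, such derivations correspond to bimodule maps on $\hC$ annihilating $\d\hC$ and~$g$, that is, to bimodule maps on~$C_+$. So $I\simeq\Omega\ot C_+[-1]\ot\Omega$.

This is the assertion for $M=\Omega$, and in this case $w\mapsto1\ot w$ splits the sequence as one of $R$-$\Omega$-bimodules. It remains to apply ${-}\ot_\Omega M$.
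\end{proof}

\begin{lem}\label{gr-cobar}
Assume that $\hC$ is quasi-differential and $C$ is flat on one side. Then the associated graded ring of\/ $\Omega$ for the filtration by word length is the tensor ring $T_R(C_+[-1])$. In particular, $\Omega$ is flat on the same side, and projective on this side if $C$ is.
\end{lem}

\begin{proof}
Let $W$ be the bimodule generated by $R$ and the values of $\omega$, with the two relations above. If $\d c\in Rg$, then $\d c=0$, so $c\in\d\hC$ and $\eps(c)=0$. Hence $R\rarrow W$ is injective, with the cokernel $V=C_+[-1]$.

Let $s_i\colon W^{\ot n-1}\rarrow W^{\ot n}$, \ $1\le i\le n$, insert $1$ in the $i$th place. Then $\Omega=T_R(W)/J$, where $J$ is spanned by the elements $(s_i-1)w$ with $w\in W^{\ot n-1}$. Call these the relations of level~$n$.

By flatness, the $n$th tensor power of the complex $R\rarrow W$ is a resolution of $V^{\ot n}$. So the map $(s_i)\colon\bigoplus_iW^{\ot n-1}\rarrow W^{\ot n}$ has the cokernel $V^{\ot n}$, and its kernel is spanned by the identities $s_js_iu=s_is_{j-1}u$, \ $i<j$. The corresponding combination of relations
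$$
(s_j-1)s_iu-(s_i-1)s_{j-1}u=(s_{j-1}-1)u-(s_i-1)u
$$
has level $n-1$. By descending induction on the level, any element of $J$ of length $\le n$ is a sum of relations of level~$\le n$. Thus $\gr_n\Omega=V^{\ot n}$.
\end{proof}

\section{The Dual Coring and the Poincar\'e--Birkhoff--Witt Theorem}\label{dual-secn}

\subsection{Linear resolutions}\label{linear-subsecn}
Let $\tA$ and $A$ be as in the introduction. Denote by $\hA=\bigoplus_nF_n\tA$ the Rees ring and by $t\in\hA_1$ the central element given by~$1$, so $\hA/t\hA=A$.

Assume that the graded left $A$-module $R$ has a resolution~\eqref{linear}. Then $C_0=R$, \ $C_1=A_1$, and $C_n$ is the kernel of $A_1\ot C_{n-1}\rarrow A_2\ot C_{n-2}$. So the resolution is unique, and by induction it is a complex of $A$-$R$-bimodules.

Assume further that (F) or (P) holds. A left $R$-module $Y$ will be called \emph{admissible} if it is flat, in the case~(F); in the case~(P), all left $R$-modules are admissible. Extensions of admissible modules are admissible. So is the tensor product of a bimodule admissible as a left module, such as $C_n$, with an admissible module. For any admissible $Y$,
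\begin{enumerate}
\renewcommand{\theenumi}{\roman{enumi}}
\item the complex~\eqref{linear} stays exact after applying ${-}\ot Y$;
\item the element $t$ acts injectively on $\hA\ot Y$.
\end{enumerate}

\subsection{Construction of the coring}
Without flatness, tensor products need not preserve intersections of subbimodules, and the lattice methods of~\cite[Section~2]{Prel} are unavailable. We use an inductive construction instead.

\begin{thm}\label{dual-coring}
Under either of the conditions \textup{(F)} and~\textup{(P)}, there is a natural quasi-differential coring $\hC=\bigoplus_{n\ge0}\hC_n$, with $\hC_n$ in the degree~$-n$, such that $\hC_0=R$, \ $\hC_1=F_1\tA$, and $\hC_n/\d\hC_{n-1}=C_n$. The map $\tau\colon\hC\rarrow\hC_1\subset\tA$ is a twisting cochain.
\end{thm}

\begin{proof}
In this proof, tensor products of maps carry no signs, and terms with negative indices vanish. We construct bimodules $\hC_n$ and bimodule maps
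$$
\iota\colon\hC_n\rarrow\hA_1\ot\hC_{n-1},\qquad
\d\colon\hC_{n-1}\rarrow\hC_n,\qquad \pi\colon\hC_n\rarrow C_n.
$$
Denote by $b$ and $\d$ the $\hA$-linear extensions of $\iota$ and $\d$ to $\hA\ot\hC_\bullet$. The required properties are:
\begin{enumerate}
\renewcommand{\theenumi}{\alph{enumi}}
\item $b^2=0$, \ $\d^2=0$, and $b\d+\d b=t$;
\item $\d$ and $\pi$ induce exact sequences $0\to C_{n-1}\to\hC_n\to C_n\to0$, and $\hA\ot\hC_\bullet\rarrow A\ot C_\bullet$ is a morphism of complexes;
\item for $n\ge1$ and admissible $Y$, the map $\iota\ot1$ identifies $\hC_n\ot Y$ with the kernel of $b$ on $\hA_1\ot\hC_{n-1}\ot Y$.
\end{enumerate}
We start with $\hC_0=R$, \ $\hC_1=\hA_1$, \ $\iota=\id$, and $\d(1)=t$.

Let $n\ge2$, and suppose that $\hC_0,\dotsc,\hC_{n-1}$ and the maps between them are constructed. Fix an admissible $Y$ and put $M_i=\hA\ot\hC_i\ot Y$. We claim that
\begin{equation}\label{key}
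b\d x=0\ \text{ implies }\ \d x=0\qquad\text{for $x\in M_i$, \ $i\le n-2$}.
\end{equation}
Indeed, if $b\d x=0$, then $tx=\d bx$. By~(ii), $t$ acts injectively on $M_i/\d M_{i-1}=\hA\ot C_i\ot Y$. Hence $x\in\d M_{i-1}$ and $\d x=0$.

Let $Z(Y)$ be the kernel of $b$ on $\hA_1\ot\hC_{n-1}\ot Y$. By~(i), the cycles in $A_1\ot C_{n-1}\ot Y$ form the submodule $C_n\ot Y$. Let $L(Y)$ be its preimage in $\hA_1\ot C_{n-1}\ot Y$. By~(ii), there is an exact sequence
\begin{equation}\label{L-sequence}
0\rarrow C_{n-1}\ot Y\overset{t}\rarrow L(Y)\rarrow C_n\ot Y\rarrow0.
\end{equation}
The map $Z(Y)\rarrow L(Y)$ induced by $\pi$ is injective by~\eqref{key}. To see that it is surjective, lift an element of $L(Y)$ to $z\in\hA_1\ot\hC_{n-1}\ot Y$. The image of $bz$ in $A\ot C_{n-2}\ot Y$ vanishes, so
$$
bz=ty+\d x'=b\d y+\d x,
$$
with $y\in\hA_1\ot\hC_{n-2}\ot Y$ and $x=x'+by\in M_{n-3}$. Applying $b$ and using~\eqref{key}, we get $\d x=0$. So $z-\d y$ is a lifting that lies in $Z(Y)$.

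Put $\hC_n=Z(R)$. Let $\iota$ be the inclusion and $\pi$ the composition $Z(R)\simeq L(R)\rarrow C_n$. Tensoring the sequence~\eqref{L-sequence} for $R$ with $Y$ gives a right exact sequence. It maps to the sequence~\eqref{L-sequence} for $Y$ by the identity on the outer terms, hence by an isomorphism in the middle. This proves~(c).

For $c\in\hC_{n-1}$, put $\d c=t\ot c-\d bc$. This element lies in $Z(R)$, as $b\d bc=tbc$. Its image in $L(R)$ is $t\ot\pi c$, which gives~(b). The equations $b^2=0$ and $b\d+\d b=t$ hold by construction. For $c\in\hC_{n-2}$ we have $\iota\d^2c=t\d c-\d b\d c=\d^2bc=0$. This completes the induction.

Now we define $\Delta_{i,j}\colon\hC_{i+j}\rarrow\hC_i\ot\hC_j$ by induction on~$i$, setting $\Delta_{0,j}=\id$ and
\begin{equation}\label{delta}
(\iota\ot1)\Delta_{i,j}=(1\ot\Delta_{i-1,j})\iota.
\end{equation}
The composition of the right-hand side with $b$ is $(1\ot\Delta_{i-2,j})b\iota=0$. So $\Delta_{i,j}$ exists and is unique by~(c) for the admissible module $Y=\hC_j$. Induction gives $\Delta_{i,0}=\id$.

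The coassociativity equation
$$
(\Delta_{i,j}\ot1)\Delta_{i+j,k}=(1\ot\Delta_{j,k})\Delta_{i,j+k}
$$
is trivial for $i=0$. For $i\ge1$, compose it with $\iota\ot1\ot1$, which is injective by~(c). By~\eqref{delta}, the result follows from the same equation for $i-1$.

The Leibniz rule
$$
\Delta_{i,j}\d=(\d\ot1)\Delta_{i-1,j}+(-1)^i(1\ot\d)\Delta_{i,j-1}
$$
is trivial if $i=0$ or $j=0$. Otherwise, compose it with $\iota\ot1$ and use~\eqref{delta}, the formula $\iota\d c=t\ot c-(1\ot\d)\iota c$, and induction on~$i$. Both sides become
$$
t\ot\Delta_{i-1,j}-\bigl(1\ot(\d\ot1)\Delta_{i-2,j}\bigr)\iota
+(-1)^i\bigl(1\ot(1\ot\d)\Delta_{i-1,j-1}\bigr)\iota.
$$
By~(b), the coderivation $\d$ is acyclic. Take $g=1\in\hC_0$. Then $\tau\d=\eps$ because $\d g=t$, and $\tau*\tau=0$ because $\Delta_{1,1}=\iota$ and $b\iota=0$.
\end{proof}

In the setting of~\cite{Prel}, the bimodule $\hC_n$ is the intersection of the kernels of the $n-1$ multiplication maps on $\hA_1^{\ot n}$. So $\Hom_R(\hC,R)$ is the quadratic dual ring to $\hA$, denoted there by~$\widehat B$. Graded right $\hC$-comodules and left $\hC$-contramodules are then the CDG-comodules and CDG-contramodules of~\cite[Sections~6.4 and~7.3]{Prel}.

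\subsection{PBW theorem}
Let $\Cob(C)=T_R(C_+[-1])$ denote the ordinary reduced cobar complex of a graded coring~$C$. In~\cite[Section~4.6]{Prel} and~\cite[Section~11.6]{Psemi}, the ring $A$ in the next theorem is also projective or flat over~$R$. The filtration argument follows the pattern of the proofs given there.

\begin{thm}\label{pbw}
Let $\hC$ be a nonpositively graded quasi-differential coring whose counit identifies $\hC^0$ with~$R$. Assume that $C$ is a flat left $R$-module and $H^i\Cob(C)=0$ for $i\ne0$. Then $\tA=H^0(\Omega)$ is a filtered ring with the associated graded ring $A=H^0\Cob(C)$. It satisfies~\textup{(F)}, and $\hC$ is its dual coring.
\end{thm}

\begin{proof}
Assign the internal degree $n$ to $C_n=C^{-n}$. Let $F_n\Omega^i$ be spanned by the words of degree $i$ and length $\le n+i$. This is a multiplicative filtration by subcomplexes, and $\gr^F\Omega=\Cob(C)$ by Lemma~\ref{gr-cobar}. By induction, $F_n\Omega$ has cohomology in degree $0$ only, and the sequences
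$$
0\rarrow H^0(F_{n-1}\Omega)\rarrow H^0(F_n\Omega)\rarrow A_n\rarrow0
$$
are exact. So $\gr^F\tA=A$ and $F_1\tA=\hC^{-1}$.

The one-sided cobar complex $\Cob(C)\ot C$ is homotopy equivalent to~$R$. Its map to $A\ot C$ is a quasi-isomorphism, as one sees by filtering by the degree of the last factor and using flatness. Thus $A\ot C$ is a linear resolution satisfying~(F).

Finally, the maps $\iota=\Delta_{1,n-1}$ of the given coring satisfy (a) and~(b) from the previous proof. By induction on $n$, they map $\hC^{-n}$ to $Z(R)$, inducing the identity on the subobject $C_{n-1}$ and the quotient~$C_n$. These maps are therefore isomorphisms. They respect $\d$ by~(a), and the comultiplication by~\eqref{delta}.
\end{proof}

\section{Twisted Modules}\label{twisted-secn}

In this section $\hC$ is any coaugmented weak quasi-differential coring.

\subsection{The DG-category}
Let $X$ and $Y$ be graded left $R$-modules. Comodule maps $f\colon\hC\ot X\rarrow\hC\ot Y$ correspond to $R$-linear maps $f^\flat=(\eps\ot1)f\colon\hC\ot X\rarrow Y$, with $f=(1\ot f^\flat)(\Delta\ot1)$. We abbreviate $\d\ot1$ and $\pi\ot1$ to $\d$ and~$\pi$. The commutator $[\d,f]$ is again a comodule map, and $[\d,f]^\flat=-(-1)^{|f|}f^\flat\d$.

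A \emph{left twisted module} is a graded left $R$-module $X$ with a comodule endomorphism $D$ of $\hC\ot X$ of degree~$1$ such that
$$
D^2=0\qquad\text{and}\qquad \d D+D\d=\id.
$$
Morphisms $X\rarrow Y$ are the comodule maps $f\colon\hC\ot X\rarrow\hC\ot Y$ with $[\d,f]=0$. Equivalently, they are the $R$-linear maps $C\ot X\rarrow Y$. With the differential $f\mapsto[D,f]$, we obtain a DG-category with shifts, cones, and direct sums. Its homotopy category is denoted by $\Hot(\hC\twl)$.

Comodule maps preserve $g\ot X$, so restriction assigns to a twisted module its \emph{underlying complex} $(X,d_X)$. Given a thick subcategory $\sT\subset\Hot(R\modl)$, let $\sD_\sT(\hC\twl)$ be the quotient of $\Hot(\hC\twl)$ by the objects whose underlying complexes lie in~$\sT$. For a DG-ring $E$ over $R$, define $\sD_\sT(E\modl)$ in the same way. We write $\sD$, \ $\sD_R^\sico$, or $\sD_R^\sictr$ when $\sT$ consists of the acyclic, coacyclic, or contraacyclic complexes, respectively.

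As in~\cite{Prel}, \emph{coacyclic} objects are those generated from the totalizations of short exact sequences by cones and direct sums in the homotopy category. For \emph{contraacyclic} objects one uses products. By the telescope argument, an object with an exhaustive filtration $0=F_{-1}\subset F_0\subset\dotsb$ with coacyclic quotients is coacyclic. The dual assertion holds for complete, separated decreasing filtrations~\cite[Sections~6.3 and~7.1]{Prel}.

\subsection{Koszul duality functors}
For a twisted module $X$, the maps $D\d$ and $\d D$ are complementary idempotents. So
$$
\hC\ot X=N(X)\oplus\im\d,\qquad\text{where } N(X)=\ker D=\im D.
$$
The summand $N(X)$ is a $\hC$-subcomodule, and $\pi$ identifies it with $C\ot X$.

Let $\tau\colon\hC\rarrow E$ be a twisting cochain. For a left DG-module $M$ over $E$ with the action map $\mu$, put
\begin{equation}\label{Psi}
D^\flat=\eps\ot d_M+\mu(\tau\ot1).
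\end{equation}
Then $D^\flat\d=\eps\ot1$ and $(D^2)^\flat=\mu((d\tau+\tau*\tau)\ot1)=0$. We obtain a twisted module $\Psi_\tau(M)$ with the underlying complex~$M$.

Conversely, let $N$ be a graded left $\hC$-comodule with the coaction $\nu$. The equation $d\tau+\tau*\tau=0$ shows that $E\ot N$ is a DG-module with $d(1\ot y)=-(\tau\ot1)\nu(y)$. Put
$$
\Phi_\tau(X)=E\ot N(X)\simeq E\ot C\ot X.
$$
Let $\kappa=(\tau\ot\pi)\Delta\ot1\colon\hC\ot X\rarrow E\ot C\ot X$. For $z\in\hC\ot X$, the element of $N(X)$ lying over $\pi z$ is $z-\d Dz$. Since $\kappa\d(z)=1\ot\pi z$, the differential of $\Phi_\tau(X)$ is
\begin{equation}\label{Phi}
d(1\ot\pi z)=1\ot\pi Dz-\kappa(z).
\end{equation}

\begin{lem}\label{adjunction}
\textup{(a)} The construction $\Phi_\tau$ is a DG-functor left adjoint to $\Psi_\tau$. On the underlying complexes, the adjunction unit is $\eta_X(x)=1\ot g\ot x$. \par
\textup{(b)} If the cone of $\eta_X$ belongs to $\sT$ for all twisted modules $X$, then $\Phi_\tau$ and $\Psi_\tau$ induce mutually inverse equivalences $\sD_\sT(E\modl)\simeq\sD_\sT(\hC\twl)$.
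\end{lem}

\begin{proof}
Part~(a): both the $E$-linear maps $\Phi_\tau(X)\rarrow M$ and the morphisms $f\colon X\rarrow\Psi_\tau(M)$ correspond to $R$-linear maps $u\colon N(X)\rarrow M$. The first differential takes $u$ to
$$
d_Mu+\mu(\tau\ot u)\nu=D^\flat(1\ot u)\nu.
$$
The second one takes it to $[D,f]^\flat|_{N(X)}$. They agree, since $f|_{N(X)}=(1\ot u)\nu$ and $D$ vanishes on $N(X)$. The identification is natural in $M$, and the unit corresponds to $u(y)=1\ot y$.

Part~(b): by assumption, both functors preserve the underlying complexes up to isomorphism modulo~$\sT$. So they descend to the quotient categories, where the unit is invertible. On the underlying complexes the counit is a left inverse of $\eta_{\Psi_\tau(M)}$, hence it becomes invertible too.
\end{proof}

\subsection{Modules over the cobar construction}
Let $\sS\subset\Hot(\Omega\modl)$ be the thick subcategory generated by the totalizations of those short exact sequences of DG-modules which split as sequences of graded $R$-modules. Its objects are contractible over~$R$.

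\begin{thm}\label{cobar}
\textup{(a)} The cone of the counit $\Phi_\omega\Psi_\omega(M)\rarrow M$ belongs to $\sS$, and $\Psi_\omega$ induces an equivalence $\Hot(\Omega\modl)/\sS\simeq\Hot(\hC\twl)$. Consequently, $\sD_\sT(\Omega\modl)\simeq\sD_\sT(\hC\twl)$ for every~$\sT$. \par
\textup{(b)} If $\hC$ is conilpotent, then $\sS$ consists of all the DG-modules that are contractible over~$R$.
\end{thm}

\begin{proof}
Part~(a): put $P(M)=\Phi_\omega\Psi_\omega(M)=(\Omega\ot M)\oplus(\Omega\ot C_+\ot M)$. By \eqref{Psi} and~\eqref{Phi}, the first summand is a DG-submodule, and the component of the differential from the second summand to the first one is the map $\theta$ of Lemma~\ref{two-term}. The counit is the action map on the first summand and zero on the second one. So its cone is the totalization of the sequence of Lemma~\ref{two-term}, and lies in~$\sS$.

On graded modules, $\Hom_\Omega(P(M),{-})=\Hom_R(C\ot M,{-})$. Hence $P(M)$ is left orthogonal to~$\sS$. By adjunction,
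$$
\Hom_{\Hot}(\Psi_\omega M,\Psi_\omega M')=\Hom_{\Hot}(P(M),M')=\Hom_{\Hot/\sS}(M,M').
$$
Thus $\Psi_\omega$ annihilates $\sS$ and is fully faithful on the quotient.

It is also surjective on objects. Given a twisted module $X$, put $\rho=D^\flat-\eps\ot d_X$. Then $\rho\d=\eps\ot1$ and $\rho(g\ot X)=0$. So $\rho=\mu(\omega\ot1)$ for a unique graded $\Omega$-module structure $\mu$ on~$X$. The equation $D^2=0$ says that $d_X$ satisfies the Leibniz rule for the generators of~$\Omega$.

Part~(b): let $h$ be an $R$-linear contracting homotopy of~$M$. The closed endomorphism $f=\id-[D,1\ot h]$ of $\Psi_\omega(M)$ vanishes on $g\ot M$. Therefore $(f^n)^\flat$ factors through $C\ot M\rarrow C_+^{\ot n}\ot M$, and the sum $\sum_{n\ge0}(f^n)^\flat$ is finite on every element. It defines an inverse of the null-homotopic morphism $\id-f$. So $\Psi_\omega(M)$ is contractible, and $M\in\sS$ by part~(a).
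\end{proof}

\subsection{Change of rings}
For a DG-module $M$ over $\Omega$, let $\Br(M)$ be the direct sum totalization of the relative bar resolution, with the terms $\Omega\ot\Omega^{\ot n}\ot M$, \ $n\ge0$. The augmentation $\Br(M)\rarrow M$ is a homotopy equivalence over~$R$.

\begin{lem}\label{change}
Let $K$ be the cone of a morphism $\Omega\rarrow E$ of DG-rings over~$R$, and let $\sT$ be closed under countable direct sums. If $K\ot X\in\sT$ for all complexes of left $R$-modules $X$, then the restriction functor $\sD_\sT(E\modl)\rarrow\sD_\sT(\Omega\modl)$ is an equivalence. The converse holds whenever $\Omega\ot{-}$ and $E\ot{-}$ preserve~$\sT$.
\end{lem}

\begin{proof}
The cone of $\Br(M)\rarrow E\ot_\Omega\Br(M)$ has an increasing filtration, split in graded $R$-modules, whose quotients are shifts of $K\ot\Omega^{\ot n}\ot M$. By the telescope argument, it belongs to~$\sT$. So $E\ot_\Omega\Br({-})$ descends to the quotient categories and is right inverse to restriction. When $M$ is an $E$-module, the augmentation factors through an $E$-linear map $E\ot_\Omega\Br(M)\rarrow M$, whose cone then lies in $\sT$ as well. Hence this functor is also a left inverse.

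For the converse, $\Omega\ot{-}$ and $E\ot{-}$ descend to left adjoints of the two forgetful functors to $\Hot(R\modl)/\sT$. If restriction is an equivalence, then the comparison morphism $\Omega\ot X\rarrow E\ot X$ between them is invertible modulo~$\sT$.
\end{proof}

\subsection{Reversing the arrows}\label{reversal}
Bimodules also act on the category opposite to that of right $R$-modules, by the rule $(U,X)\mapsto\Hom_{R^\rop}(U,X)$; this is the point of view of~\cite{Psemi}. The action is associative and preserves colimits in both arguments. Substituting it for $U\ot X$ turns left modules into right modules, left comodules into right contramodules, direct sums into products, and coacyclicity into contraacyclicity. The action of $U$ is exact when $U$ is right projective, so right projectivity takes the place of right flatness.

Our formulas for the functors and their differentials are identities between compositions of structure maps, and so they survive this substitution. The exactness properties of colimits that we use are the exactness of direct sums and of telescopes of monomorphisms. Their duals hold for modules.

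The substitution produces no new twisted modules. Indeed, contramodule maps $\Hom_{R^\rop}(\hC,X)\rarrow\Hom_{R^\rop}(\hC,Y)$ correspond to $R$-linear maps $X\ot\hC\rarrow Y$, and so to comodule maps $X\ot\hC\rarrow Y\ot\hC$. This correspondence respects compositions and commutators with~$\d$. Thus, up to the sign of $D$, the dual objects are the right twisted modules, and the dual of $\Psi_\tau$ is the right module version of~$\Psi_\tau$. A right twisted module $X$ gives rise both to a comodule $X\ot C$ and to a contramodule $\Hom_{R^\rop}(C,X)$, and similarly on the left.

\section{Comodules and Contramodules}\label{comod-secn}

\subsection{Comodules of the coinduced type}
Let $\hC$ be a quasi-differential coring with $C$ flat as a right $R$-module. Then graded left $\hC$-comodules form an abelian category. They also form a DG-category~\cite[Section~11.7]{Psemi}, which we recall in order to fix the signs. Morphisms $f\colon(N,\nu)\rarrow(N',\nu')$ are the maps of the underlying $C$-comodules, and $df$ is the unique $C$-comodule map such that
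\begin{equation}\label{df}
(1\ot f)\nu-\nu'f=(\d\ot df)\nu.
\end{equation}

To see that this makes sense, notice that the left-hand side $\phi$ takes values in $\d\hC\ot N'\simeq C\ot N'$. So it defines a map $\psi\colon N\rarrow C\ot N'$, and one puts $df=(\eps\ot1)\psi$. Coassociativity gives $(\Delta\ot1)\phi=(1\ot\phi)\nu+(1\ot\nu')\phi$. Applying $\pi$ to the first or the second factor, one finds that $(\pi\ot df)\nu=\psi=(\pi\ot1)\nu'df$.

The closed morphisms are the $\hC$-comodule maps. The \emph{coderived category} $\sD^\co(\hC\comodl)$ is the quotient of the homotopy category by the coacyclic objects.

From now on in this section, $\hC$ is coaugmented. Applying $\omega\ot1$ to~\eqref{df} shows that $N\mapsto\Omega\ot N$ is a DG-functor. A complex of $R$-modules $Y$ is a \emph{trivial} comodule with $\nu(y)=g\ot y-\d g\ot dy$, and this functor takes it to the usual induced DG-module $\Omega\ot Y$. The \emph{reduced} coderived category $\sD^\co_\red(\hC\comodl)$ is the quotient of the coderived category by the localizing subcategory generated by the acyclic trivial comodules~\cite[Section~6.7]{Prel}. The definitions for contramodules are dual.

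A $\hC$-comodule is \emph{of the coinduced type} if its underlying $C$-comodule has the form $C\ot X$.

\begin{lem}\label{coinduced}
The functor $X\mapsto N(X)$ is a DG-equivalence between twisted modules and $\hC$-comodules of the coinduced type.
\end{lem}

\begin{proof}
On both sides the morphisms form the graded group $\Hom_R(C\ot X,Y)$. For a morphism $f$ of twisted modules, the induced map $N(X)\rarrow N(Y)$ is the restriction of $f-\d Df$. On $N(X)$ it equals $f-\d h$, where $h=[D,f]$. Since $f$ and $h$ are comodule maps and $\d$ is a coderivation,
$$
(\Delta\ot1)(f-\d h)=\bigl(1\ot(f-\d h)-\d\ot h\bigr)(\Delta\ot1).
$$
Comparing with~\eqref{df}, we see that the differentials agree.

Let $N=C\ot X$ be of the coinduced type. Put $e=\eps\ot1\colon N\rarrow X$ and $j=(1\ot e)\nu$. Then $j\colon N\rarrow\hC\ot X$ is a $\hC$-comodule map with $\pi j=\id$. As $\d$ is acyclic on $\hC\ot X$, the map $\d j$ is injective and $\hC\ot X=jN\oplus\d jN$. Define $D$ by $D^\flat j=0$ and $D^\flat\d j=e$. Then $D^\flat\d=\eps\ot1$, so $[\d,D]=\id$. Moreover, $Dj=(1\ot D^\flat j)\nu=0$, whence $D\d j=j$. Thus $D^2=0$ and $N(X)=jN$.
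\end{proof}

\subsection{Comparison theorem}
We can now identify the quotient categories of Section~\ref{twisted-secn}.

\begin{thm}\label{comparison}
Let $\hC$ be a coaugmented quasi-differential coring with $C$ flat as a right $R$-module. \par
\textup{(a)} The functor $M\mapsto N(\Psi_\omega M)=C\ot M$ induces an equivalence $\sD^\co(\Omega\modl)\simeq\sD^\co(\hC\comodl)$. \par
\textup{(b)} If $\hC$ is conilpotent, then $N$ induces an equivalence $\sD^\sico_R(\hC\twl)\simeq\sD^\co(\hC\comodl)$. \par
\textup{(c)} If $C_+$ lives in negative degrees, then $N$ induces an equivalence $\sD(\hC\twl)\simeq\sD^\co_\red(\hC\comodl)$. \par
If instead $C$ is a projective left $R$-module, the same assertions hold for left contramodules, with $\Hom_R(C,M)$, \ $\sD^\ctr$, and $\sD^\sictr$ in place of $C\ot M$, \ $\sD^\co$, and $\sD^\sico$.
\end{thm}

\begin{proof}
Part~(a): by Lemma~\ref{gr-cobar}, the DG-functors $M\mapsto C\ot M$ and $N\mapsto\Omega\ot N$ are both exact. They preserve direct sums, hence coacyclicity. The cone of the counit $\Omega\ot C\ot M\rarrow M$ is coacyclic by Theorem~\ref{cobar}(a). So $M$ is coacyclic if and only if $C\ot M$ is. By Theorem~\ref{cobar}(a) and Lemma~\ref{coinduced}, it follows that $\sD^\co(\Omega\modl)$ is the quotient of the homotopy category of comodules of the coinduced type by its coacyclic objects.

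By the standard lemma on subcategories of Verdier quotients~\cite[Lemma~1.6]{Pkoszul}, it remains to map any comodule $N$ to one of the coinduced type, with a coacyclic cone. Embed $N$ into an injective graded $R$-module~$J$. Then $N$ is a subcomodule of $\hC\ot J$. As a $C$-comodule, $\hC\ot J$ is an extension of $C\ot J$ by its shift. The extension splits, since $C\ot J$ is injective. So $\hC\ot J$ is of the coinduced type.

Iterating, we obtain a right resolution of $N$ by such comodules. Its direct sum totalization is of the coinduced type. The totalization of the augmented resolution is coacyclic, as the filtration by canonical truncations shows.

Part~(b): by part~(a) and Theorem~\ref{cobar}(a), we need to check that a DG-module $M$ coacyclic over $R$ is coacyclic over~$\Omega$. The terms $\Omega\ot\Omega^{\ot n}\ot M$ are coacyclic over $\Omega$ by flatness, hence so is $\Br(M)$. The cone of $\Br(M)\rarrow M$ belongs to $\sS$ by Theorem~\ref{cobar}(b).

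Part~(c): the inverse of the equivalence in~(a) is $N\mapsto\Omega\ot N$. So we need to check that the DG-modules $\Omega\ot Y$ with acyclic $Y$ generate the class of acyclic DG-modules as a localizing subcategory of $\sD^\co(\Omega\modl)$. Now $\Omega$ is a bounded above complex of flat right $R$-modules, so $\Omega\ot{-}$ preserves acyclicity. This gives one inclusion. For the other one, an acyclic $M$ is isomorphic to $\Br(M)$, which is filtered by the modules induced from the acyclic complexes $\Omega^{\ot n}\ot M$.

The last assertion is obtained by passing to the opposite rings and reversing the arrows as in Section~\ref{reversal}. The injective module $J$ is replaced by a projective one.
\end{proof}

\section{Derived Koszul Duality}\label{duality-secn}

\subsection{Acyclic twisting cochains}
We first determine which twisting cochains give rise to a duality.

\begin{thm}\label{criterion}
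Let $\hC$ be a coaugmented weak quasi-differential coring, $\tau\colon\hC\rarrow E$ a twisting cochain, and $K$ the cone of\/ $\Omega\rarrow E$. \par
\textup{(a)} The functor $\Psi_\tau\colon\sD(E\modl)\rarrow\sD(\hC\twl)$ is an equivalence if and only if $K$ is acyclic. The same holds for right modules. \par
\textup{(b)} Let $\hC$ be quasi-differential and conilpotent, with $C$ and $E$ right flat. Then $M\mapsto C\ot M$ is an equivalence $\sD^\sico_R(E\modl)\simeq\sD^\co(\hC\comodl)$ if and only if $K\ot Y$ is coacyclic for every left $R$-module~$Y$. \par
\textup{(c)} Let $\hC$ be quasi-differential and conilpotent, with $C$ and $E$ left projective. Then $M\mapsto\Hom_R(C,M)$ is an equivalence $\sD^\sictr_R(E\modl)\simeq\sD^\ctr(\hC\contra)$ if and only if $\Hom_R(K,Y)$ is contraacyclic for every left $R$-module~$Y$.
\end{thm}

\begin{proof}
The functor $\Psi_\tau$ is the restriction to $\Omega$ followed by~$\Psi_\omega$. By Theorem~\ref{cobar}(a), it is an equivalence on $\sD_\sT$ exactly when the restriction is. On the conventional derived categories, restriction along a morphism of DG-rings is an equivalence exactly when the morphism is a quasi-isomorphism~\cite[Section~1.7]{Pkoszul}. This proves~(a).

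In~(b), Lemmas~\ref{gr-cobar} and~\ref{change} and Theorem~\ref{comparison}(b) give the criterion with arbitrary complexes $X$ in place of modules~$Y$. Any complex is an extension of two complexes with zero differentials, formed by its cycles and its boundaries. Since $K$ is right flat, it suffices to test modules. Part~(c) is dual.
\end{proof}

\subsection{Triangulated equivalences for filtered rings}
Denote by (P$'$) the condition that the resolution~\eqref{linear} and the inclusions $F_{n-1}\tA\subset F_n\tA$ split in the category of right $R$-modules. It implies~(P). We come to the main theorem.

\begin{thm}\label{main}
Let $\tA$ be a filtered ring such that $R=F_0\tA$ has a linear resolution over $\gr^F\tA$. Assume \textup{(F)} or~\textup{(P)}, and let $\tau\colon\hC\rarrow\tA$ be as in Theorem~\ref{dual-coring}. Then $\Omega\rarrow\tA$ is a quasi-isomorphism, and $\Psi_\tau$ induces the following triangulated equivalences. \par
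\textup{(a)} In both cases,
$$
\sD(\tA\modl)\simeq\sD(\hC\twl)\qquad\text{and}\qquad\sD(\modr\tA)\simeq\sD(\twr\hC).
$$
\par
\textup{(b)} Under~\textup{(F)}, one has $\sD(\modr\tA)\simeq\sD^\co_\red(\comodr\hC)$. If the left $R$-modules $C_n$ are projective, then also $\sD(\tA\modl)\simeq\sD^\ctr_\red(\hC\contra)$. The reduction can be omitted when $R$ has finite right, respectively left, global dimension. \par
\textup{(c)} Under~\textup{(P)}, one has $\sD^\sico_R(\tA\modl)\simeq\sD^\sico_R(\hC\twl)$. The latter category is $\sD^\co(\hC\comodl)$ when the $C_n$ are right flat. \par
\textup{(d)} Under~\textup{(P$'$)}, one has $\sD^\sictr_R(\modr\tA)\simeq\sD^\sictr_R(\twr\hC)$. The latter category is $\sD^\ctr(\contrar\hC)$ when the $C_n$ are right projective.
\end{thm}

\begin{proof}
Let $X$ be a twisted module whose grading components are admissible in the sense of Section~\ref{linear-subsecn}. We claim that the cone of $\eta_X$ is coacyclic over~$R$. As in~\cite[Section~6.6]{Prel}, we filter $\Phi_\tau(X)=\tA\ot C\ot X$ by
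$$
F_n=\bigoplus\nolimits_{j=0}^nF_{n-j}\tA\ot C_j\ot X.
$$
By property~(ii) of Section~\ref{linear-subsecn}, these are submodules. For $a\in\tA$ and $z\in\hC_j\ot X$, formula~\eqref{Phi} reads
$$
d(a\ot\pi z)=a\ot\pi Dz-a\kappa(z).
$$
Here $Dz$ is congruent to $(1\ot d_X)z$ modulo $\bigoplus_{i<j}\hC_i\ot X$. The element $\kappa(z)\in F_1\tA\ot C_{j-1}\ot X$ is the image of $(\iota\ot1)z$.

Hence the $F_n$ are subcomplexes, and $\eta_X$ identifies $X$ with~$F_0$. For $n\ge1$, the quotient $F_n/F_{n-1}$ is, up to signs, the totalization of
$$
0\rarrow C_n\ot X\rarrow A_1\ot C_{n-1}\ot X\rarrow\dotsb\rarrow A_n\ot X\rarrow0.
$$
This finite sequence of complexes is exact by property~(i). The claim follows.

Now take $X=\Psi_\omega(\Omega)$. Its components are admissible; under~(F) this is Lemma~\ref{gr-cobar}. The counit $\Phi_\omega(X)\rarrow\Omega$ has its cone in $\sS$, while its source and target are left orthogonal to~$\sS$. So it is a homotopy equivalence of DG-modules over~$\Omega$. Applying $\tA\ot_\Omega{-}$, we obtain a homotopy equivalence $\Phi_\tau(X)\rarrow\tA$. The morphism $\Omega\rarrow\tA$ is the composition
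$$
\Omega\overset{\eta_X}\rarrow\Phi_\tau(X)\rarrow\tA,
$$
so it is a quasi-isomorphism by the claim.

Part~(a) now follows from Theorem~\ref{criterion}(a). Part~(b) follows from~(a) and Theorem~\ref{comparison}(c), in its versions for right comodules and left contramodules. Over a ring of finite global dimension, acyclic complexes are both coacyclic and contraacyclic~\cite[Remark~2.1]{Psemi}, so the reduction changes nothing.

Under~(P), the claim applies to all twisted modules. So part~(c) follows from Lemma~\ref{adjunction}(b) and Theorem~\ref{comparison}(b).

Under~(P$'$), the functor $\Hom_{R^\rop}({-},Y)$ keeps~\eqref{linear} exact and turns the inclusions $F_{n-1}\tA\subset F_n\tA$ into surjections, for every right $R$-module~$Y$. These are the duals of (i) and~(ii). Reversing the arrows in the claim, we see that the kernel of $\Hom_{R^\rop}(\tA\ot C,X)\rarrow X$ has a complete, separated filtration whose quotients are totalizations of finite exact sequences. So it is contraacyclic for every right twisted module~$X$, and part~(d) follows in the same way as~(c).
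\end{proof}

If $\tA$ satisfies the assumptions of~\cite{Prel}, then both its Koszul complexes are exact complexes of projective left $R$-modules, finite in each internal degree~\cite[Section~2.10]{Prel}. Thus $\tA$ satisfies~(F) and $\tA^\rop$ satisfies~(P$'$). Part~(b) gives~\eqref{reduced}, and parts (c) and~(d) for $\tA^\rop$ give~\eqref{unreduced}.

\subsection{Arbitrary ring homomorphisms}
If one admits weak quasi-differential corings, a duality exists with no assumptions at all. The coring below consists of noncommutative differential forms (cf.~\cite{CQ} and~\cite[Section~10.10]{Prel}).

\begin{thm}\label{bar}
For any ring homomorphism $R\rarrow E$ there are a conilpotent weak quasi-differential coring $\hC$ and a twisting cochain $\tau\colon\hC\rarrow E$ inducing equivalences $\sD_\sT(E\modl)\simeq\sD_\sT(\hC\twl)$ for all\/~$\sT$.
\end{thm}

\begin{proof}
Let $m_i\colon E^{\ot n}\rarrow E^{\ot n-1}$ multiply the factors $i$ and $i+1$. Put $\hC_0=R$ and $\hC_n=\bigcap_i\ker m_i\subset E^{\ot n}$, placed in the degree~$-n$. Let $e_i$ replace $a_i\ot a_{i+1}$ by $a_i\ot a_{i+1}-a_ia_{i+1}\ot1$, and put $e=e_{n-1}\dotsm e_1$. Then $m_ie=0$ for all $i$, and $\id-e$ is a sum of maps factoring through the~$m_i$. So $\hC_n$ is a bimodule direct summand of $E^{\ot n}$, and the intersection defining it commutes with tensor products on both sides. Hence deconcatenation makes $\hC$ a coring.

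The odd coderivation
$$
\d(a_1\ot\dotsb\ot a_n)=\sum\nolimits_{i=0}^n(-1)^i\,a_1\ot\dotsb\ot a_i\ot1\ot a_{i+1}\ot\dotsb\ot a_n
$$
has zero square and preserves~$\hC$. The projection $\tau\colon\hC\rarrow\hC_1=E$ is a twisting cochain.

Let $\bar E$ be the cokernel of $R\rarrow E$. For $n\ge2$, the bimodule $\hC_n$ is the kernel of the action map $\hC_{n-1}\ot E\rarrow\hC_{n-1}$, which has the section $z\mapsto z\ot1$. By induction, the projection $\hC_n\rarrow E\ot\bar E^{\ot n-1}$ is bijective. It takes $\d z$ to $1\ot\bar z$, so $C_n=\bar E^{\ot n}$.

Consequently, for any twisted module $X$ the sequence
$$
0\rarrow g\ot X\rarrow\hC\ot X\overset\kappa\rarrow\Phi_\tau(X)\rarrow0
$$
of graded $R$-modules is split exact. Formula~\eqref{Phi} and the equation $\tau*\tau=0$ give $d\kappa=-\kappa D$. The middle complex is contracted by~$\d$, so the connecting morphism $\Phi_\tau(X)\rarrow X$ is a homotopy equivalence. It takes $\eta_X(x)=\kappa(\d g\ot x)$ to $D^\flat(\d g\ot x)=x$. Thus $\eta_X$ is a homotopy equivalence, and Lemma~\ref{adjunction}(b) applies.
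\end{proof}

\section{The Co-Contra Correspondence}\label{co-contra-secn}

Theorem~\ref{comparison}(a) does not assume conilpotency. This allows us to deal with corings having no coaugmentation and no restriction on the grading.

\begin{thm}\label{co-contra}
Let $R$ have finite left global dimension, and let $\hC$ be a quasi-differential coring with $C$ left projective and right flat. Then there is a natural triangulated equivalence
$$
\sD^\co(\hC\comodl)\simeq\sD^\ctr(\hC\contra).
$$
\end{thm}

\begin{proof}
Let $\widehat R=Rg\oplus R\d g$ be the quasi-differential coring with $\Delta g=g\ot g$. Both its comodules and its contramodules are the complexes of $R$-modules. The direct sum of corings $\hC'=\widehat R\oplus\hC$ is coaugmented by~$g$. Let $\Omega$ be its cobar construction.

By Lemma~\ref{gr-cobar}, $\Omega$ is right flat. So the projective dimension of a graded module $\Omega\ot Y$ does not exceed that of the $R$-module~$Y$. By Lemma~\ref{two-term}, the graded ring $\Omega$ has finite left global dimension. For such a DG-ring, the coacyclic and the contraacyclic left DG-modules coincide~\cite[Theorem~3.6(a)]{Pkoszul}.

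A comodule or contramodule over $\hC'$ is a pair consisting of one over $\widehat R$ and one over~$\hC$. Therefore Theorem~\ref{comparison}(a) provides equivalences
\begin{multline*}
\sD(R\modl)\times\sD^\co(\hC\comodl)\simeq\sD^\co(\Omega\modl)\\
=\sD^\ctr(\Omega\modl)\simeq\sD(R\modl)\times\sD^\ctr(\hC\contra).
\end{multline*}
At both ends, the first component of the image of a DG-module is its underlying complex. So both second factors are identified with the full subcategory of acyclic DG-modules in $\sD^\co(\Omega\modl)$.
\end{proof}

\section{Examples}\label{examples-secn}

\subsection{Nonflat intersections of quadrics}
Let $R=\mathbb Z$ and $\tA=A=\mathbb Z[x]/(px^2)$, with $p$ prime. The complex
$$
\dotsb\overset{px}\rarrow A\overset{x}\rarrow A\overset{px}\rarrow A\overset{x}\rarrow A\rarrow\mathbb Z\rarrow0
$$
is a linear resolution with $C_n=\mathbb Z$ for all~$n$. Theorem~\ref{main}(b) gives
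$$
\sD^\co(\comodr\hC)\simeq\sD(A\modl)\simeq\sD^\ctr(\hC\contra).
$$
As $A$ has torsion, none of its filtrations starting from $\mathbb Z$ has flat quotients.

More generally, let $R$ be a commutative Noetherian ring and $q_1,\dotsc,q_r\in R[x_1,\dotsc,x_m]$ a regular sequence of quadratic forms. Let $\tA$ be the quotient by any polynomials with these leading forms, filtered by degree. Then $A=R[x_1,\dotsc,x_m]/(q_1,\dotsc,q_r)$. Tate's resolution of $R$ over $A$~\cite[Theorem~4]{Tate} has $m$ exterior variables of homological and internal degree~$1$, and $r$ divided power variables of homological and internal degree~$2$. So it is linear with free $C_n$, and Theorem~\ref{main}(b) applies. Already for $r=1$, the module $A_2$ is flat only when the coefficients of $q_1$ generate the unit ideal.

\subsection{Lie algebras}
Let $R$ be a commutative $\mathbb Q$-algebra and $\mathfrak g$ a Lie algebra over $R$, with an arbitrary underlying module. By Cohn's theorem~\cite{Cohn}, $\gr U(\mathfrak g)=\Sym_R(\mathfrak g)$, so symmetrization splits the filtration. The Koszul complex $\Sym_R(\mathfrak g)\ot\Lambda_R(\mathfrak g)$ is contracted in the internal degree $n\ge1$ by $1/n$ times the de~Rham differential. Thus (P$'$) holds with $C_n=\Lambda_R^n(\mathfrak g)$. Theorem~\ref{main} describes the derived, semicoderived, and semicontraderived categories of $U(\mathfrak g)$-modules, although neither $U(\mathfrak g)$ nor $C$ need be flat.

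\subsection{The two criteria differ}\label{counterexample}
Let $R=k[x]/(x^2)$ for a field~$k$, and let $P$ be the augmented periodic bimodule resolution
$$
\dotsb\rarrow R\ot_kR\rarrow R\ot_kR\rarrow R\rarrow0.
$$
Put $U=P[1]$, with the differential denoted by~$b$. Define a conilpotent quasi-differential coring $\hC=Rg\oplus R\d g\oplus U\oplus\d U$ by
$$
\Delta g=g\ot g,\qquad \Delta u=g\ot u+u\ot g+\d g\ot bu,
$$
and the Leibniz rule. It is projective on both sides, and $\Omega\simeq T_R(P)$.

The complex $P$ is contractible as a complex of right $R$-modules, so the augmentation $\Omega\rarrow E=R$ is a quasi-isomorphism. However, up to homotopy and shift, $K\ot k$ has the direct summand $P\ot k=(\dotsb\to R\to R\to k\to0)$. This complex is not coacyclic~\cite[Examples~3.3]{Pkoszul}. So the condition of Theorem~\ref{criterion}(a) holds, while that of Theorem~\ref{criterion}(b) fails.

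\begin{thebibliography}{99}

\bibitem{AAL}
R.~Anno, S.~Arkhipov, T.~Logvinenko. $A_\infty$-structures in monoidal DG categories and strong homotopy unitality. arXiv:2303.11826.

\bibitem{BGS}
A.~Beilinson, V.~Ginzburg, W.~Soergel. Koszul duality patterns in representation theory. \textit{J.~Amer. Math. Soc.} \textbf{9}, 1996.

\bibitem{BCG}
G.~Bellamy, S.~Castellan, I.~Goodbody. Non-homogeneous Koszul duality in representation theory. arXiv:2511.05140.

\bibitem{BCLP}
B.~Briggs, J.~C.~Cameron, J.~C.~Letz, J.~Pollitz. Koszul homomorphisms and universal resolutions in local algebra. arXiv:2310.08400.

\bibitem{Cohn}
P.~M.~Cohn. A remark on the Birkhoff--Witt theorem. \textit{J.~London Math. Soc.} \textbf{38}, 1963.

\bibitem{CQ}
J.~Cuntz, D.~Quillen. Algebra extensions and nonsingularity. \textit{J.~Amer. Math. Soc.} \textbf{8}, 1995.

\bibitem{Lef}
K.~Lef\`evre-Hasegawa. Sur les $A_\infty$-cat\'egories. Thesis, 2003. arXiv:math/0310337. See also B.~Keller, Koszul duality and coderived categories (after K.~Lef\`evre), 2003.

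\bibitem{Nic}
P.~Nicol\'as. The bar derived category of a curved dg algebra. arXiv:math/0702449.

\bibitem{Psemi}
L.~Positselski. Homological algebra of semimodules and semicontramodules. Birkh\"auser, 2010. arXiv:0708.3398.

\bibitem{Pkoszul}
L.~Positselski. Two kinds of derived categories, Koszul duality, and comodule-contramodule correspondence. \textit{Mem. Amer. Math. Soc.} \textbf{212}, no.~996, 2011. arXiv:0905.2621.

\bibitem{Prel}
L.~Positselski. Relative nonhomogeneous Koszul duality. arXiv:1911.07402 (section numbers refer to this version). Book version: Birkh\"auser, 2021.

\bibitem{Pedg}
L.~Positselski. Exact DG-categories and fully faithful triangulated inclusion functors. arXiv:2110.08237.

\bibitem{Pdom}
L.~Positselski. $\mathcal D$-$\Omega$ duality on the contra side. arXiv:2504.18460.

\bibitem{Tate}
J.~Tate. Homology of Noetherian rings and local rings. \textit{Illinois J.~Math.} \textbf{1}, 1957.

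\bibitem{Woo}
D.~Woodcock. Cohen--Macaulay complexes and Koszul rings. \textit{J.~London Math. Soc.} \textbf{57}, 1998.

\end{thebibliography}

\end{document}
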